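# Subadditivity of Okounkov bodies, one section at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi and Park approached the subadditivity of Okounkov bodies in a fibre space by comparing volumes. We give a direct proof: weak positivity lifts a power of each section on the fibre, and taking a power does not change the normalised valuation. No condition on the flags is needed. Their general theorem is false as printed, because an exceptional divisor is missing. We give a counterexample and prove the corrected statement. We prove their two theorems on canonical divisors in full, and for every smooth fibre.

## 1. Introduction

We work over $\mathbb C$, and divisors are $\mathbb Q$-divisors. We write $|M|_{\mathbb Q}$ for the set of effective divisors $\mathbb Q$-linearly equivalent to $M$.

Let $f\colon X\to Y$ be a surjective morphism of smooth projective varieties with connected fibres. Let $Y^\circ$ be the open set over which $f$ is smooth, and let $F=f^{-1}(\eta)$ with $\eta\in Y^\circ$. Put $n=\dim Y$ and $d=\dim F$. A divisor on $X$ is *$f$-exceptional* if its image has codimension at least two.

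An *admissible flag* is a complete flag of irreducible subvarieties, all smooth at its last member. Take admissible flags $Y_\bullet$ on $Y$, ending at $\eta$, and $F_\bullet$ on $F$. They give a flag $X_\bullet$ on $X$: for $i\le n$, $X_i$ is the component of $f^{-1}(Y_i)$ containing $F$, and $X_{n+j}=F_j$. Write $v_X,v_Y,v_F$ for the three flag valuations. The valuative and limiting Okounkov bodies are
$$
\Delta_X(M)=\overline{\operatorname{conv}}\;v_X(|M|_{\mathbb Q}),\qquad
\Delta_X^{\lim}(M)=\bigcap_{\varepsilon>0}\Delta_X(M+\varepsilon A),
$$
where $A$ is any ample divisor and $\varepsilon$ is rational. The Minkowski sums in [CP] are Cartesian products in $\mathbb R^n\times\mathbb R^d$, and we write them that way.

A torsion-free sheaf $\mathcal E$ on $Y$ is *weakly positive* if there is a dense open set $U$ with the following property. For every ample Cartier divisor $H$ and every $a\ge1$, some $\hat S^{ak}\mathcal E\otimes\mathcal O(kH)$ with $k\ge 1$ is generated over $U$ by global sections. Here $\hat S^k\mathcal E=(S^k\mathcal E)^{\vee\vee}$.

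### Previous results

Kawamata [K2] proved a product inequality for the canonical volumes of $X$, $Y$ and $F$. Choi, Jung, Park and Won [CJPW] interpreted it through Okounkov bodies of big divisors. The most general statement I know is the main theorem of Choi and Park [CP, Theorem 1.3]. Its hypothesis is:

> **(H)** $D\sim_{\mathbb Q}f^*D_Y+R$, the divisor $A_Y$ on $Y$ is ample, and $\mathcal E_m:=f_*\mathcal O_X(mR)$ is weakly positive for all sufficiently divisible $m$.

They also assume that $D_Y$ and $R|_F$ are effective, that the flags contain Nakayama subvarieties of these divisors, and that the flags end at general points. The conclusion is
$$
\Delta_X(D+f^*A_Y)\supseteq\Delta_Y(D_Y)\times\Delta_F(R|_F).\tag{$*$}
$$
Their Theorems 1.1 and 1.2 are the consequences for canonical divisors.

The argument in [CP], which follows [CJPW], is the only one I know. It computes a restricted volume along a Nakayama subvariety, using flattening and Fujita approximation for graded linear series. It then uses the volume theorems of [CHPW] and [LM] to show that two nested convex bodies have the same volume and so coincide.

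### Results

The inclusion $(*)$ cannot be proved exactly as printed: Example 1 in Section 4 satisfies all the hypotheses and violates it. Example 2 shows that a "general" fibre must be understood as a very general one.

To state the correct theorem, define a *neat model* of $f$ to be a morphism $f'\colon X'\to Y'$ of smooth projective varieties, together with birational morphisms $\mu\colon X'\to X$ and $\tau\colon Y'\to Y$, such that:

- $f\mu=\tau f'$, and $\mu,\tau$ are isomorphisms over a dense open subset of $Y$;
- every $f'$-exceptional divisor is $\mu$-exceptional.

Neat models exist by flattening and resolution [V, Lemma 7.3]. Neither operation needs to change anything over $Y^\circ$.

**Theorem A.** *Assume (H). There is an effective $f$-exceptional divisor $E$, depending only on $f$ and $R$, such that for very general $\eta$ and all flags $Y_\bullet,F_\bullet$ as above,*
$$
\Delta_X(D+f^*A_Y+E)\supseteq\Delta_Y(D_Y)\times\Delta_F(R|_F).
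$$
*One can take $E=0$, so that $(*)$ holds, in each of the following cases.*

*(a) The $\mathcal E_m$ are reflexive. This is automatic if $f$ has no exceptional divisors, for instance if $f$ is flat.*

*(b) The $\mathcal E_m$ are weakly positive with $S^k$ in place of $\hat S^k$.*

*(c) The sheaves $f'_*\mathcal O_{X'}(m\mu^*R)$ are weakly positive on some neat model.*

In each case $m$ ranges over sufficiently divisible integers. Condition (c) is what the proof in [CP] actually uses; the proof of Lemma 3.1 there deduces it incorrectly from (H). So Theorem A gives $(*)$ in every case where that argument is valid.

The theorems on canonical divisors need no correction. For a subvariety $W\subseteq X$, let $\operatorname{vol}_{X|W}$ be the restricted volume and put
$$
\operatorname{vol}^+_{X|W}(M)=\lim_{\varepsilon\to0^+}\operatorname{vol}_{X|W}(M+\varepsilon A).
$$
For pseudoeffective $M$, the numerical dimension $\nu(M)=\nu_{\rm BDPP}(M)$ is the largest dimension of a $W$ with $\operatorname{vol}^+_{X|W}(M)>0$ ([Le, Theorem 6.2], [CP2, Theorem 1.1]). A $W$ attaining this maximum is a *positive volume subvariety* of $M$.

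**Theorem B.** *Let $\eta$ be any point of $Y^\circ$, and let $Y_\bullet,F_\bullet$ be any flags as above. Assume that $K_Y$ and $K_F$ are pseudoeffective.*

1. *We have $\Delta^{\lim}_X(K_X)\supseteq\Delta^{\lim}_Y(K_Y)\times\Delta^{\lim}_F(K_F)$.*

2. *For any members $Y_a,F_c$ of the flags, there is a subvariety $W\subseteq X$ of dimension $\dim Y_a+\dim F_c$, equal to $X_a$ when $c=0$, such that*
$$
\frac{\operatorname{vol}^+_{X|W}(K_X)}{(\dim W)!}\ \ge\
\frac{\operatorname{vol}^+_{Y|Y_a}(K_Y)}{(\dim Y_a)!}\cdot
\frac{\operatorname{vol}^+_{F|F_c}(K_F)}{(\dim F_c)!}.
$$
*In particular, if the flags contain positive volume subvarieties of $K_Y$ and $K_F$, as assumed in [CP], then $\nu(K_X)\ge\nu(K_Y)+\nu(K_F)$.*

3. *If $K_F$ is big and equality holds in part 1, then $f$ is birationally isotrivial.*

4. *If $K_Y$ is big and $\kappa(F)\ge0$, then $\Delta_X(K_X)\supseteq\Delta_Y(K_Y)\times\Delta_F(K_F)$ and $\kappa(X)=\kappa(Y)+\kappa(F)$.*

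This contains [CP, Theorems 1.1 and 1.2]. Their volume inequality is the case $c=0$ of part 2, under the extra assumptions that $K_F$ is big and $\nu(K_X)=\nu(K_Y)+\nu(K_F)$.

### What is new

The inclusions are proved point by point, and no sections are counted. Their proofs use no Fujita approximation, restricted volumes, Nakayama subvarieties or volume theorems. This is also why the conditions on the flags disappear. The correction, the counterexamples, and the extensions in Theorem B are also new, as far as I know.

Producing sections from weak positivity, and removing their poles on a neat model, are ideas of Viehweg [V, §7]. The simplification comes from applying them to a single section. The short argument for part 3 of Theorem B is that of [CJPW].

## 2. Proof of Theorem A

Say that $R$ **lifts from $F$** if, for every ample $A_Y$, every $G\in\big|R|_F\big|_{\mathbb Q}$ is of the form $T|_F$ with $T\in|R+f^*A_Y|_{\mathbb Q}$. The equality $T|_F=G$ always includes the assertion $F\not\subseteq\operatorname{Supp}T$.

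**Lemma 1.** *If $R$ lifts from $F$ and $D\sim_{\mathbb Q}f^*D_Y+R$, then $(*)$ holds for all ample $A_Y$ and all flags.*

*Proof.* Since $f$ is smooth along $F$, there are local parameters $y_1,\dots,y_n,z_1,\dots,z_d$ at the last point of $X_\bullet$ such that the $y_i$ come from $Y$ and the first $i$ parameters cut out $X_i$. The flag valuation of an effective integral divisor is the lexicographically least exponent in the Taylor series of its local equation. It extends linearly to $\mathbb Q$-divisors.

Take $B\in|D_Y|_{\mathbb Q}$ and $G\in\big|R|_F\big|_{\mathbb Q}$, and lift $G$ to $T$. After clearing denominators, $B$, $T$ and $G$ have local equations $g(y)$, $h(y,z)$ and $h(0,z)\ne0$. The least monomial of $h(y,z)$ is therefore that of $h(0,z)$. Hence
$$
v_X(f^*B+T)=\big(v_Y(B),\,v_F(G)\big).\tag{1}
$$
Since $f^*B+T\in|D+f^*A_Y|_{\mathbb Q}$, taking closed convex hulls gives $(*)$. ∎

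Call $\eta$ **good for $R$** if the following hold for all sufficiently divisible $m$.

- (i) $\mathcal E_m$ is locally free at $\eta$, and $\mathcal E_m\otimes\mathbb C(\eta)\to H^0(F,mR|_F)$ is surjective.
- (ii) For every ample Cartier divisor $H$, some $\hat S^k\mathcal E_m\otimes\mathcal O(kH)$ with $k\ge1$ is generated at $\eta$ by global sections.

Under (H), for each $m$ these conditions hold on a dense open set, by generic base change and the definition of weak positivity. So a very general point is good.

**Lemma 2.** *Let $\eta$ be good for $R$, let $A_Y$ be ample, and let $G\in\big|R|_F\big|_{\mathbb Q}$. Then $G=T|_F$ for a divisor $T\sim_{\mathbb Q}R+f^*A_Y$ whose negative part is $f$-exceptional.*

*Proof.* Choose $m$ sufficiently divisible that $H=mA_Y$ is Cartier and $mG=\operatorname{div}(s)$ for some $s\in H^0(F,mR|_F)$. Trivialise $\mathcal O(H)$ near $\eta$. By (i), $s$ is the image of some $e\in\mathcal E_m\otimes\mathbb C(\eta)$. By (ii), for some $k$ there is a global section $\sigma$ of $\hat S^k\mathcal E_m\otimes\mathcal O(kH)$ with value $e^k$ at $\eta$.

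Let $V\ni\eta$ be the open set where $\mathcal E_m$ is locally free. Its complement has codimension at least two, because $\mathcal E_m$ is torsion-free. Over $V$ we have $\hat S^k\mathcal E_m=S^k\mathcal E_m$, so multiplication of sections sends $\sigma$ to a section
$$
t\in H^0\big(f^{-1}(V),\,km(R+f^*A_Y)\big)\qquad\text{with}\qquad t|_F=s^k.
$$
Regard $t$ as a rational section on $X$, and put $T=\frac1{km}\operatorname{div}(t)$. Its poles lie over $Y\setminus V$. ∎

These two lemmas are the whole argument when $f$ has no exceptional divisors. In general it remains to deal with the poles. The next lemma is needed only for case (c) and for Theorem B.

**Lemma 3.** *Let $f'\colon X'\to Y'$ be a neat model with $\mu,\tau$ isomorphisms over a neighbourhood of $\eta$. Suppose that $\eta$ is good for a divisor $R'$ on $X'$, and that $R\sim_{\mathbb Q}\mu_*R'+C$ with $C\ge0$ disjoint from $F$. Then $R$ lifts from $F$.*

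*Proof.* Note that $R'|_F\sim_{\mathbb Q}R|_F$. Since $Y$ is smooth, we can write $\tau^*A_Y=A'+B$ with $A'$ ample and $B$ effective and $\tau$-exceptional [KM, Lemma 2.62]. In particular $B$ misses $\eta$.

Given $G$, Lemma 2 yields $T'\sim_{\mathbb Q}R'+f'^*A'$ with $T'|_F=G$. The negative part of $T'$ is $f'$-exceptional, so $\mu_*$ kills it. Thus $T=\mu_*(T'+f'^*B)+C$ belongs to $|R+f^*A_Y|_{\mathbb Q}$, and $T|_F=G$. ∎

**Proof of Theorem A.** Take $\eta$ very general. The section $t$ in Lemma 2 is a section of $\mathcal E_{km}\otimes\mathcal O(kH)$ over $V$, so it extends to
$$
t\in H^0\big(Y,\mathcal E_{km}^{\vee\vee}\otimes\mathcal O(kH)\big).\tag{2}
$$

In case (a), (2) says that $t$ is regular on $X$. In case (b), choose $\sigma$ in $H^0(Y,S^k\mathcal E_m\otimes\mathcal O(kH))$; multiplication is then defined over all of $Y$, so again $t$ is regular. In case (c), apply Lemma 3 with $R'=\mu^*R$ and $C=0$. In each case $R$ lifts from $F$, and Lemma 1 gives $(*)$.

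For the general case we use a standard fact about reflexive hulls, valid for any divisor $R$ ([N, Lemma III.5.10]; see also [Fu]). There is an effective $f$-exceptional divisor $E$ such that
$$
\mathcal E_m^{\vee\vee}=f_*\mathcal O_X(m(R+E))
$$
for all sufficiently divisible $m$. Then (2) says that $T+E\ge0$. For $\eta\notin f(\operatorname{Supp}E)$, it follows that $R+E$ lifts from $F$. Apply Lemma 1 to $R+E$. ∎

## 3. Proof of Theorem B

As in [CP], the input is the weak positivity theorem of Viehweg [V] in its twisted form. We use it as follows.

> **(WP)** Let $S$ be a smooth, possibly empty, semiample divisor on $X$ transverse to the smooth fibre $F$. Let $\Theta=\frac1N S$ with $N\ge2$. Then $\eta$ is good for $K_{X/Y}+\Theta$.

For very general $\eta$, this follows from the weak positivity of $\mathcal E_m=f_*\mathcal O_X(m(K_{X/Y}+\Theta))$, which is the theorem [DM, Theorem D] used in [CP].

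For an arbitrary $\eta\in Y^\circ$, it is the following two published results. First, the semipositively twisted plurigenera $h^0(X_y,mK_{X_y}+m\Theta|_{X_y})$ are constant for $y\in Y^\circ$ ([S], [P, Theorem 1]). This gives (i) by Grauert's theorem. Second, by [DM, Theorem E], there is a line bundle $\mathcal H$ such that $(\mathcal E_m^{\otimes k})^{\vee\vee}\otimes\mathcal H^m$ is generated at $\eta$ by global sections for all $k\ge1$. This gives (ii) on choosing $k$ with $\mathcal O(kH)\otimes\mathcal H^{-m}$ globally generated.

**Proposition 4.** *If $L$ is zero or ample on $X$, then $K_{X/Y}+L$ lifts from every smooth fibre $F$.*

*Proof.* Take a neat model that is unchanged over $Y^\circ$. By Bertini's theorem, $\mu^*L\sim_{\mathbb Q}\Theta$ for a divisor $\Theta$ on $X'$ as in (WP). So $\eta$ is good for $R'=K_{X'/Y'}+\Theta$. Moreover,
$$
K_{X/Y}+L\sim_{\mathbb Q}\mu_*R'+\mu_*f'^*K_{Y'/Y}.
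$$
The divisor $K_{Y'/Y}$ is effective and $\tau$-exceptional, so the last term is effective and disjoint from $F$. Apply Lemma 3. ∎

Fix ample divisors $A$ on $X$ and $H$ on $Y$.

**Part 1.** Apply Lemma 1 with $R=K_{X/Y}+\varepsilon A$, $D_Y=K_Y+\varepsilon H$ and $A_Y=\varepsilon H$. This gives
$$
\Delta_X\big(K_X+\varepsilon(A+2f^*H)\big)\supseteq
\Delta_Y(K_Y+\varepsilon H)\times\Delta_F(K_F+\varepsilon A|_F).\tag{3}
$$
The divisor $A+2f^*H$ is ample. Intersect over all $\varepsilon>0$.

**Part 2.** In the coordinates of Lemma 1, let $W$ be the subvariety whose germ is
$$
y_1=\dots=y_a=z_1=\dots=z_c=0.
$$
The remaining coordinates, in their given order, define an admissible flag on $W$. The restricted body $\Delta_{X|W}(M)$ is the closed convex hull of the vectors $v_W(T|_W)$, where $T\in|M|_{\mathbb Q}$ does not contain $W$ in its support.

Suppose that, in the proof of Lemma 1, $B$ does not contain $Y_a$ and $G$ does not contain $F_c$. Setting the displayed coordinates to zero in $g$ and $h$ gives, exactly as in (1),
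$$
v_W\big((f^*B+T)|_W\big)=\big(v_{Y_a}(B|_{Y_a}),\,v_{F_c}(G|_{F_c})\big).
$$
So (3) also holds for the restricted bodies $\Delta_{X|W}$, $\Delta_{Y|Y_a}$ and $\Delta_{F|F_c}$.

We may assume that the right side of the desired inequality is positive. Then the two restricted bodies on the right of (3) are nonempty for every $\varepsilon>0$, and hence so is the one on the left. Nonemptiness at $\varepsilon/2$ shows that none of the three subvarieties lies in the augmented base locus $\mathbf B_+$ of the corresponding divisor in (3).

We can therefore apply to all three bodies the formula [LM, Lemma 2.16 and (2.7)]
$$
\operatorname{vol}_{\mathbb R^{\dim W}}\Delta_{X|W}(M)=\frac{\operatorname{vol}_{X|W}(M)}{(\dim W)!}
\qquad\text{for }W\not\subseteq\mathbf B_+(M).
$$
Taking Euclidean volumes and letting $\varepsilon\to0$ proves the inequality. If $Y_a$ and $F_c$ are positive volume subvarieties, it gives $\operatorname{vol}^+_{X|W}(K_X)>0$. Hence $\nu(K_X)\ge\dim W=\nu(K_Y)+\nu(K_F)$.

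**Part 3.** The set $P=\Delta_Y^{\lim}(K_Y)$ is nonempty and compact. Let $T\in|K_{X/Y}|_{\mathbb Q}$ and write $v_X(T)=(\alpha,\beta)\in\mathbb R^n\times\mathbb R^d$. Adding $T$ to pull-backs of members of $|K_Y+\varepsilon H|_{\mathbb Q}$ shows that
$$
(P+\alpha)\times\{\beta\}\subseteq\Delta_X(K_X+\varepsilon f^*H)\subseteq\Delta_X\big(K_X+\varepsilon(A+f^*H)\big)
$$
for all $\varepsilon>0$. So $(P+\alpha)\times\{\beta\}\subseteq\Delta_X^{\lim}(K_X)$.

Equality in part 1 now forces $P+\alpha\subseteq P$, and thus $\alpha=0$. This means that no member of $|K_{X/Y}|_{\mathbb Q}$ contains $F$. The restriction maps $H^0(X,mK_{X/Y})\to H^0(F,mK_F)$ are therefore injective, so $\kappa(K_{X/Y})\le d$.

By invariance of plurigenera, all smooth fibres are of general type. For such a fibre space,
$$
\kappa(K_{X/Y})\ge d+\operatorname{Var}(f)
$$
by [K1, Theorem 1.1] and [Ko]; the same theorem is used at this point in [CP]. Hence $\operatorname{Var}(f)=0$, which means that $f$ is birationally isotrivial.

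**Part 4.** Write $K_Y\sim_{\mathbb Q}A_0+B_0$ with $A_0$ ample and $B_0\ge0$. For rational $0<\lambda<1$, apply Lemma 1 with
$$
R=K_{X/Y},\qquad D_Y=(1-\lambda)K_Y+\lambda B_0,\qquad A_Y=\lambda A_0.
$$
We obtain
$$
\Delta_X(K_X)\supseteq\big((1-\lambda)\Delta_Y(K_Y)+\lambda v_Y(B_0)\big)\times\Delta_F(K_F).
$$
The left side is closed, so letting $\lambda\to0$ gives the inclusion.

The dimension of a valuative body is the Iitaka dimension of the divisor [B, Proposition 3.3]. Hence $\kappa(X)\ge\kappa(Y)+\kappa(F)$. The reverse inequality is the easy addition formula $\kappa(X)\le n+\kappa(F)$. ∎

## 4. The corrections in Theorem A are necessary

**Example 1 (the divisor $E$ cannot be omitted).** Let $\pi\colon S\to Y=\mathbb P^2$ be the blow-up of a point $p$, with exceptional curve $e$. Let
$$
q\colon X=\mathbb P\big(\mathcal O_S\oplus\mathcal O_S(-6e)\big)\to S,
$$
let $R$ be an effective tautological divisor, and put $f=\pi q$. Then
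$$
q_*\mathcal O_X(mR)=\bigoplus_{j=0}^m\mathcal O_S(-6je),\qquad
\mathcal E_m=\bigoplus_{j=0}^m\mathfrak m_p^{6j}.
$$
Each $\hat S^k\mathcal E_m$ is reflexive and trivial away from $p$, hence trivial. So $\mathcal E_m$ is weakly positive.

Let $\ell$ be a line, and take $D_Y=5\ell$, $A_Y=\ell$ and $D=f^*D_Y+R$. Both $D_Y$ and $R|_F=\mathcal O_{\mathbb P^1}(1)$ are ample, so their Nakayama subvarieties are $Y$ and $F$ themselves. All hypotheses of [CP, Theorem 1.3] hold. However,
$$
h^0\big(X,m(D+f^*A_Y)\big)=\sum_{j=0}^m\left[\binom{6m+2}{2}-\binom{6j+1}{2}\right]=12m^3+O(m^2).
$$
By [LM, Theorem A], the left side of $(*)$ has volume $12$ and the right side has volume $25/2$. So $(*)$ fails for every $\eta\ne p$ and every choice of flags.

The example locates the error. The map $q$ is a neat model of $f$, but $q_*\mathcal O_X(mR)$ is not weakly positive, since its summand $\mathcal O_S(-6e)$ is not pseudoeffective. Weak positivity ignores subsets of codimension two, so it need not survive a blow-up of the base.

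Since $R$ is effective and $D$ is big, the example also contradicts the second inequality of [CJPW, Theorem 1.1]. Kawamata's inequality, which is deduced from it there, is true: it is the case $a=c=0$ of Theorem B, part 2.

**Example 2 ("very general" cannot be replaced by a Zariski open condition).** Let $Y$ be an elliptic curve, $\mathcal P$ the Poincaré bundle on $Y\times Y$, and $X=\mathbb P(\mathcal O\oplus\mathcal P)$. Let $f\colon X\to Y$ be induced by the first projection. Let $R$ be the effective tautological divisor given by the summand $\mathcal O$, and take $D_Y=0$.

The morphism $f$ is smooth. For $j\ge1$ the direct image of $\mathcal P^j$ on $Y$ is torsion-free of rank zero, hence zero. So $\mathcal E_m=\mathcal O_Y$, and every member of $|R+f^*A_Y|_{\mathbb Q}$ has the form $R+f^*B$. The projection of $\Delta_X(R+f^*A_Y)$ to $\mathbb R^d$ is therefore a single point.

If $\eta$ is a torsion point of order $r$, then $h^0(F,mR|_F)=\lfloor m/r\rfloor+1$. Thus $\Delta_F(R|_F)$ is a segment of positive length, and $(*)$ fails. The torsion points are Zariski dense in $Y$.
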